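\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\begin{document}

\title{\textbf{The Metastable Lifetime of Queuing Networks with Mobile Servers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long a FIFO network with slowly moving servers operates before it collapses. Adjacent servers exchange places at a small rate $\beta$. For a finite network that is stable at $\beta=0$ and has large enough total input, the logarithm of the lifetime is of exact order $\log^2(1/\beta)$. When customers are addressed to their entry nodes, we obtain the order $N\log^2(1/\beta)$ for the mean-field network with $N$ replicas, uniformly in $N$, and the order $\log^2(1/\beta)$ on $\ZZ^d$. The lifetime is thus only quasi-polynomial in $1/\beta$, although the critical queue length is of order $1/\beta$. The barrier is crossed by a cascade of swaps on geometrically growing time scales.
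\end{abstract}
\noindent
MSC: 60K25, 60K35, 60J27, 82C26.

\section{Introduction}

This paper concerns the networks with mobile servers of Baccelli, Rybko, Shlosman and Vladimirov \cite{BRS,BRSV}. Each vertex of a graph $G$ holds one FIFO server with exponential service times of mean $1$. Customers enter in Poisson flows, and each carries the address of a vertex. After a service, a customer within distance $1$ of this destination leaves. Any other customer moves one step towards its destination and queues again. Meanwhile the two servers at the ends of each edge swap places at rate $\beta$, together with their queues. A long wait therefore carries a customer away, which creates more work and longer waits.

The model describes multihop routing among mobile wireless devices. It was shown in \cite{BRSV} that a large finite network is transient for every $\beta>0$, whereas its mean-field limit has stationary states. The authors explained this by metastability. They suggested that critical regions of oversized queues form, as droplets do in the Ising model \cite{SS}, and that the network on $\ZZ$ is unstable too. Their results give neither the size of these regions nor the time needed to form one. This time is the relevant quantity in practice, since a transient network is usable if it lives long enough.

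We answer these questions for small $\beta$, that is, when devices move much more slowly than packets are sent. Throughout,
\[
\ell=\log(1/\beta).
\]
We treat three kinds of networks, all started empty. In the last two the traffic is \emph{local}, as in Section 3.1 of \cite{BRSV}: each customer is addressed to the vertex where it enters.

\begin{enumerate}
\item Finite graphs, with any traffic for which the motionless network is stable and the total input exceeds the transience threshold of \cite{BRSV}. The lifetime lies between $e^{c\ell^2}$ and $e^{C\ell^2}$ (Theorem \ref{T1}).

\item Mean-field graphs $G^N$, with $N$ servers at each vertex. The lifetime lies between $e^{cN\ell^2}$ and $e^{CN\ell^2}$, with constants independent of $N$ (Theorem \ref{T2}).

\item The lattices $\ZZ^d$, at any arrival rate $0<\lambda<1$. Up to time $e^{c\ell^2}$ the network looks locally like a collection of independent $M/M/1$ queues. After time $e^{C\ell^2}$ it is congested forever (Theorem \ref{T3}).
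\end{enumerate}

These times are much shorter than one would guess. To sustain itself, a congested region needs queues of order $1/\beta$ (Proposition \ref{Pcrit}). Fluctuations of arrivals and services produce such queues only after a time $e^{c/\beta}$.

The network has a cheaper route. If the queues in a fixed region have length $q$, then a bounded number of swaps, occurring within a time of order $q$, can double them. This has probability $(\beta q)^{O(1)}$. About $\ell$ doublings lead from $q=1$ to $q=1/\beta$, with total probability $e^{-O(\ell^2)}$. Our lower bounds show that no route is essentially cheaper: an episode of congestion dies out unless it receives new swaps on every time scale.

We obtain the exact order of the logarithm of the lifetime. We do not show that its ratio to $\ell^2$ converges. Connections with earlier work are discussed in Section \ref{S4}, and three technical proofs are placed in the Appendix.

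\section{Finite networks}

We first fix the notation and state the result for a finite graph. We then construct the cascade of swaps, in a form that serves all three kinds of networks. The lower bounds on the lifetime come last.

\subsection{Dynamics}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and maximal degree $g$. The network $G^N$ has $N$ servers at each vertex, and $N=1$ is the original network. Each server at $v$ receives exogenous customers with destination $w$ at rate $\lambda_{v,w}$. We put $\lambda_v=\sum_w\lambda_{v,w}$. Local traffic means $\lambda_{v,w}=\lambda\mathbb{I}_{\{v=w\}}$.

A customer with destination $w$ served at $u$ leaves if $\dist(u,w)\le1$. Otherwise it \emph{moves}: it chooses uniformly a neighbor $v$ of $u$ closer to $w$, and then one of the $N$ servers at $v$. Let $\pi(u,v;w)$ be the probability that it goes to $v$. Thus
\begin{equation}
\sum_v\pi(u,v;w)=\mathbb{I}_{\{\dist(u,w)\ge2\}}.\label{pi}
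\end{equation}
Each pair of servers at adjacent vertices swaps at rate $\beta/N$.

Servers keep their labels when they swap. Server $i$ has position $X_i(t)\in V$, queue length $Q_i(t)$, and its own Poisson service clock of rate $1$. Let $S_i(s,t)$ count the rings of this clock in $(s,t]$, and let $A_i(s,t)$ count all customers joining $i$ in $(s,t]$. Then
\begin{equation}
Q_i(t)\ge Q_i(s)+A_i(s,t)-S_i(s,t).\label{bal}
\end{equation}
Let $M(t)=\sum_iQ_i(t)$, with $M(0)=0$. The end of the metastable phase is bracketed by
\[
\tau_-=\inf\{t:M(t)\ge nN/\beta\},\qquad \tau_+=\sup\{t:M(t)<nN/\beta\}.
\]
The letters $c,C$ denote positive constants which may change from line to line. They depend on the graph and the traffic, but never on $\beta$ or $N$. We always assume $\beta\le1/2$.

Let $\rho_v$ be the nominal load at $v$ when $\beta=0$, that is, the arrival rate of customers whose route includes a service at $v$.

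\begin{theorem}\label{T1}
Let $N=1$. Suppose that $\rho_v<1$ for all $v$ and that $\sum_v\lambda_v>g+1$. Then for all sufficiently small $\beta>0$,
\[
\PP\left(e^{c\ell^2}\le\tau_-\le\tau_+\le e^{C\ell^2}\right)\ge1-e^{-c\ell^2}.
\]
\end{theorem}

For $\lambda_v\equiv\lambda$ the second assumption is the transience condition $n>(g+1)/\lambda$ of \cite{BRSV}. The next two subsections prove the upper and the lower bound.

\subsection{The cascade}

In this subsection $G$ is finite or is $\ZZ^d$, and either $N=1$ or the traffic is local. Fix a connected set $\Lambda$ of $m$ vertices, $2\le m<\infty$. Let $\partial\Lambda$ be the set of its vertices with a neighbor outside. We assume that
\begin{equation}
\gamma=\min\Big\{1,\ \frac1m\Big(\sum_{v\in\Lambda}\lambda_v-(g+1)-|\partial\Lambda|\Big)\Big\}>0,\label{gam}
\end{equation}
and put $\varepsilon=\gamma/(20m)$. Constants may now depend on $\Lambda$.

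A state is \emph{$q$-loaded} if at most $\varepsilon mN$ servers in $\Lambda$ have fewer than $q$ customers. For $N=1$ this means that all of them have at least $q$. Let $\PP_b$ be the law of the network in which $\beta$ is replaced by $b$ on the edges inside $\Lambda$, and by $0$ on the edges leaving $\Lambda$.

The first lemma is a quantitative form of the transience argument of \cite{BRSV}. Its error depends on $b$ and $q$ only through their product.

\begin{lemma}\label{Ldouble}
There are constants $K,C_1$ such that, for all $0<b\le1$, all $q>0$ and every $q$-loaded initial state, the following event has $\PP_b$-probability at least $1-C_1/(bq)$. The state at time $Kq$ is $2q$-loaded, and throughout $[0,Kq]$ at least half of the servers in $\Lambda$ have at least $q/2$ customers.
\end{lemma}

\begin{proof}
Put $\sigma=s_0/b$, with a large constant $s_0\ge1$ chosen below. By enlarging $C_1$ we may assume $\sigma/q\le\gamma/20$. We consider only servers in $\Lambda$, and call one \emph{long} if it has at least $q/2$ customers. We claim that, from any state in which at most $2\varepsilon mN$ servers are not long,
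\begin{equation}
\EE_bA_i(0,\sigma)\ge(1+\gamma/2)\sigma\quad\text{for every }i.\label{in}
\end{equation}

Let $j\ne i$ be long at time $0$, and let $r\le\sigma$. With probability at least $1-2\sigma/q$ we have $S_j(0,r)<q/2$. By the FIFO rule, the first customer of $j$ at time $r$ is then the one initially in place $1+S_j(0,r)$. This event and the destination of this customer are independent of the swaps.

The pair $(X_j,X_i)$ is a reversible Markov chain. Its equilibrium gives each $(u,v)\in\Lambda^2$ with $u\ne v$ the probability $N/(m(mN-1))$. Its law at time $r$ is within $Ce^{-cbr}$ of equilibrium, uniformly in $N$. Indeed, for $N=1$ it is a fixed irreducible chain run at speed $b$. For $N\ge2$ its equilibrium weights on $\Lambda^2$ differ by at most a factor $2$, and each coordinate crosses each incident edge at rate at least $b/2$.

By (\ref{pi}), $\sum_{u,v\in\Lambda}\pi(u,v;w)\ge m-(g+1)-|\partial\Lambda|$ for every $w$. So the expected rate of moves from $j$ to $i$ at time $r$ is at least
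\[
\Big(1-\frac{2\sigma}q\Big)\frac{(m-g-1-|\partial\Lambda|)_+}{m(mN-1)}-\frac CNe^{-cbr}.
\]
There are at least $(1-4\varepsilon)(mN-1)$ such servers $j$. Adding the exogenous arrivals, the expected input rate of $i$ is at least $1+\gamma-4\varepsilon-2\sigma/q-Ce^{-cbr}$. This gives (\ref{in}) when $s_0$ is large.

Now let $K=1+6/\gamma$, and let $\theta$ be the first time at which more than $2\varepsilon mN$ servers are not long. Put
\[
U_{i,k}=(A_i-S_i)(k\sigma,(k+1)\sigma)\,\mathbb{I}_{\{\theta>k\sigma\}},\qquad0\le k\le Kq/\sigma.
\]
On $\{\theta>k\sigma\}$, given the past at time $k\sigma$, this variable has mean at least $\gamma\sigma/2$. Its second moment is at most $C\sigma^2$, since input rates are bounded by $g+\max_v\lambda_v$.

Call $i$ \emph{unlucky} if a partial sum of the conditionally centered $U_{i,k}$ falls below $-q/4$, or if its clock rings more than $q/4$ times in one of these windows. By the Doob and Chebyshev inequalities this has probability at most $C\sigma/q$. By Markov's inequality, with probability at least $1-C_1/(bq)$ at most $\varepsilon mN$ servers are unlucky. All other servers satisfy, by (\ref{bal}),
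\[
Q_i(t)\ge Q_i(0)+\tfrac12\gamma\sigma\lfloor t/\sigma\rfloor-q/2,\qquad t\le\theta\wedge Kq.
\]
Those with $Q_i(0)\ge q$ stay long, so $\theta>Kq$. The same inequality gives $Q_i(Kq)\ge2q$ for every server that is not unlucky.
\end{proof}

For $q\ll1/\beta$ the true swap rate is too small for this lemma to apply. We speed the swaps up and pay for the change of measure.

\begin{lemma}\label{Lcasc}
For every $A$ there are a constant $C$ and a deterministic time $t_\beta\le C/\beta$ such that, from any initial state, the state at time $t_\beta$ is $(A/\beta)$-loaded with probability at least $e^{-CN\ell^2}$.
\end{lemma}

\begin{proof}
We may assume $A\ge4C_1$. The state at time $1$ is $A$-loaded with probability at least $\beta^{CN}$. For local traffic it suffices to prescribe $\lceil A\rceil$ arrivals at each server in $\Lambda$, with no services and no swaps there. For general traffic and $N=1$, we also prescribe a bounded number of swaps that bring each server in turn to a vertex with $\lambda_v>0$.

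Suppose the state is $q$-loaded with $A\le q\le A/\beta$. Put $b=A/q\in[\beta,1]$, and let $J$ be the number of swaps inside $\Lambda$ during the next $Kq$ units of time. Under $\PP_b$ its mean is at most $CNbq=CNA$. By Lemma \ref{Ldouble} and Markov's inequality, with $\PP_b$-probability at least $1/2$ the final state is $2q$-loaded and $J\le CN$.

On trajectories without swaps across the boundary of $\Lambda$, the density of the true law with respect to $\PP_b$ is at least
\[
(\beta/b)^Je^{-CN\beta q}\ge\beta^Je^{-CN}.
\]
So the doubling has true probability at least $\beta^{CN}$. Apply this for $q=A,2A,4A,\dots$ until $q$ exceeds $A/\beta$. There are at most $C\ell$ steps, of total duration at most $2KA/\beta$.
\end{proof}

We shall run the cascade repeatedly. An \emph{attempt} is specified by a stopping time $F\in[1,\infty]$, at which it is declared to have failed. A new attempt starts after each failure.

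\begin{lemma}\label{Latt}
Let $0<p\le\beta$. Suppose that, from every state,
\[
\PP(F=\infty)\ge p,\qquad\PP(t<F<\infty)\le C(\beta t)^{-1/8}\quad(t>0).
\]
Then for small $\beta$, with probability at least $1-p$, an attempt that never fails starts by time $p^{-34}$.
\end{lemma}

\begin{proof}
The first $\lfloor p^{-2}\rfloor$ attempts all fail with probability at most $Ce^{-1/p}$. One of them fails after lasting more than $p^{-32}$ with probability at most $C\beta^{-1/8}p^2$.
\end{proof}

\begin{proposition}\label{Pup}
Let $G$ be finite and $\sum_v\lambda_v>g+1$. For small $\beta$ we have $\tau_+\le e^{CN\ell^2}$ with probability at least $1-e^{-N\ell^2}$.
\end{proposition}

\begin{proof}
Take $\Lambda=V$ and $A=4\max(C_1,1)$. An attempt fails at time $t_\beta$ unless the state is then $(A/\beta)$-loaded. If it is, apply Lemma \ref{Ldouble} successively with $b=\beta$ and $q=2^kA/\beta$, $k\ge0$. Declare failure at the end of the first unsuccessful step.

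Step $k$ ends by time $C2^k/\beta$ and fails with conditional probability at most $2^{-k-2}$. During a successful step, $M\ge nNq/4\ge2^knN/\beta$. Now apply Lemma \ref{Latt} with $p=e^{-CN\ell^2}$.
\end{proof}

\subsection{Excursions}

For the lower bound we need to know that the motionless network drains in linear time. The next lemma is derived in the Appendix from a theorem of Bramson.

\begin{lemma}\label{Lstat}
Let $N=1$, $\beta=0$ and $\rho_v<1$ for all $v$. There is a constant $t_*$ such that, for all $q,m\ge1$ and every initial state with at most $m$ customers,
\[
\PP\big(M(t)>q\text{ for all }t\le t_*m\big)\le Ce^{-cq}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Pup}, only $\tau_-$ remains to be bounded. Put $q=\lceil\ell^3\rceil$ and $\bar\lambda=\sum_v\lambda_v$. An \emph{excursion} starts when $M$ jumps from $q$ to $q+1$, and ends when $M$ returns to $q$. Let
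\[
B=2\bar\lambda+2,\qquad\Gamma=1+t_*B,\qquad r_k=\Gamma^kq,
\]
and let $k_0\ge c\ell$ be the largest $k$ with $r_k\le\beta^{-1/2}$.

Measure time from the start of an excursion. Counting arrivals, we have $M(r_k)\le Br_k$ for all $k$, except with probability $Ce^{-cq}$. Suppose that $M(r_k)\le Br_k$ and that the excursion is alive at time $r_k$, where $k<k_0$. To survive until $r_{k+1}$ it needs either a swap in $[r_k,r_{k+1}]$ or the exceptional event of Lemma \ref{Lstat}. The conditional probability of this is at most $C\beta^{1/2}$. So the excursion lasts longer than $\beta^{-1/2}$ with probability at most
\[
(C\beta^{1/2})^{k_0}+Ce^{-cq}\le e^{-c\ell^2}.
\]
It reaches the level $n/\beta$ within time $\beta^{-1/2}$ with probability at most $e^{-c/\beta}$. The expected number of excursions started before $T$ is at most $\bar\lambda T$. Hence $\PP(\tau_-\le T)\le CTe^{-c\ell^2}$, which proves the theorem.
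\end{proof}

The same lemmas locate the critical queue length.

\begin{proposition}\label{Pcrit}
Under the assumptions of Theorem \ref{T1}:
\begin{enumerate}
\item[(1)] From any state with at most $a/\beta$ customers, $M$ enters $[0,\ell^3]$ before the first swap with probability at least $1-Ca-Ce^{-c\ell^3}$.
\item[(2)] From any state with all queues at least $A/\beta$, we have $M(t)\to\infty$ with probability at least $1-C/A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), use Lemma \ref{Lstat} and note that a swap occurs before time $t_*a/\beta$ with probability at most $Ca$. For (2), sum the errors of Lemma \ref{Ldouble} with $b=\beta$ and $q=2^kA/\beta$.
\end{proof}

\subsection{Mean-field version of a finite network}

\begin{theorem}\label{T2}
Let the traffic be local, with $(g+1)/n<\lambda<1$. There are $c,C,\beta_0>0$ such that, for all $0<\beta\le\beta_0$ and all $N\ge1$, the network $G^N$ satisfies
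\[
\PP\left(e^{cN\ell^2}\le\tau_-\le\tau_+\le e^{CN\ell^2}\right)\ge1-e^{-cN\ell^2}.
\]
\end{theorem}

When $N$ is large, swaps occur all the time and some queues are always long. We therefore split each queue into a common part $Z$ and an individual fluctuation. We then show that an excursion of $Z$ needs $cN$ swaps on every time scale.\medskip

\begin{proof}
The upper bound is Proposition \ref{Pup}. For the lower bound, put
\[
\delta=\frac{1-\lambda}3,\qquad\varepsilon=\frac{\delta}{4(3n+1)},\qquad q=\lceil2\ell^3/\varepsilon\rceil.
\]

\emph{Decomposition of the queues.} Let $N\nu(t)$ be the number of servers whose first customer is at distance at least $2$ from its destination. This is the total rate of moves. Server $i$ receives moves at a rate $\nu_i(t)\le\nu(t)\le n$. Define
\begin{align*}
Z(t)&=\max_{s\le t}\int_s^t(\nu(r)-\delta)\,dr,\\
\xi_i'(t)&=\sup_{s\le t}\Big[A_i(s,t)-\int_s^t(\lambda+\nu_i(r)+\delta)\,dr\Big],\\
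\xi_i''(t)&=\sup_{s\le t}\big[(1-\delta)(t-s)-S_i(s,t)\big],
\end{align*}
and $\xi_i=\xi_i'+\xi_i''$. Since $Q_i(t)=\max_{s\le t}(A_i-S_i)(s,t)$, we have
\begin{equation}
Q_i(t)\le Z(t)+\xi_i(t).\label{dec}
\end{equation}

\emph{A good event.} Let $T\ge q$. For an interval $I$, let $a(I)$ and $J(I)$ be the numbers of moves and of swaps in $I$. Outside an event of probability $Te^{-cN\ell^3}$, the following hold for every $I\subset[0,T+1]$ with integer endpoints and $q\le|I|\le1/\beta$:
\begin{enumerate}
\item[(i)] $\sum_i\sup_I\xi_i\le2N\ell^3$;
\item[(ii)] the clocks of any set of at most $\varepsilon N$ servers ring at most $3\varepsilon N|I|$ times in $I$;
\item[(iii)] $N\int_I\nu\le a(I)+\varepsilon N|I|$.
\end{enumerate}
It is enough to check this for one $I$. For (ii) and (iii), use the Chernoff bound $e^{-cN|I|}$ for counting processes, with a union over at most $2^{nN}$ sets in (ii).

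For (i), restrict $s$ and $t$ in $\sup_I\xi_i'$ to integers. This changes the value by at most a constant. The processes $A_i$ have bounded rates and no common jumps. So for a small constant $\theta>0$ and any $s_i\le t_i$, the exponential martingale gives
\[
\EE\exp\Big(\theta\sum_i\Big[A_i(s_i,t_i)-\int_{s_i}^{t_i}(\lambda+\nu_i+\delta)\Big]\Big)\le\prod_ie^{-\theta\delta(t_i-s_i)/2}.
\]
Summing over integers $t_i\in I$ and $s_i\le t_i$, we get $\EE\exp(\theta\sum_i\sup_I\xi_i')\le(C/\beta)^{nN}$. The same holds for $\xi''$, and (i) follows from Markov's inequality.

\emph{Counting the moves.} Work on the good event, and take such an interval $I$ with left endpoint $s$. Call $i$ \emph{exceptional} if $\sup_I\xi_i>q$. By (i), at most $\varepsilon N$ servers are exceptional.

A customer that moves in $I$ was present at time $s$ or has since been carried by a swap, because the traffic is local. Charge each move to this customer and to the latest such occasion. Each pair (customer, occasion) is charged at most $n$ moves. If the customer was at an exceptional server on that occasion, its next move uses a ring of that server. By (ii), there are at most $3\varepsilon N|I|$ charged pairs of this kind. The other pairs are counted by (\ref{dec}). Therefore
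\begin{equation}
a(I)\le n\Big[nN(Z(s)+q)+3\varepsilon N|I|+2J(I)\big(\max_IZ+q\big)\Big].\label{moves}
\end{equation}

\emph{Excursions of $Z$.} Fix an integer $\Gamma\ge2$ with $n+n^2(n+1)\le\delta(\Gamma-1)/4$. Suppose that $Z$ exceeds $n(\beta^{-1/2}+1)$ at some time before $T$. Let $u$ be the integer part of the last zero of $Z$ before that time. As $Z$ grows at speed at most $n$,
\[
0<Z(u+r)\le nr\quad\text{for }1\le r\le\beta^{-1/2}.
\]
Take $r=\Gamma^kq$ with $\Gamma r\le\beta^{-1/2}$, and $I=[u+r,u+\Gamma r]$. On $I$ we have $Z'=\nu-\delta$ and $Z>0$, so $\delta|I|\le nr+\int_I\nu$. By (iii) and (\ref{moves}),
\[
\delta|I|\le\big(n+n^2(n+1)\big)r+(3n+1)\varepsilon|I|+2n(n+1)\Gamma r\,J(I)/N.
\]
The first two terms add up to at most $\delta|I|/2$. Hence $J(I)\ge\kappa N$, where $\kappa=\delta/(8n(n+1))$.

For a fixed $u$ there are at least $c\ell$ such intervals, with disjoint interiors. The variables $J(I)$ are independent and Poisson, with means at most $CN\beta^{1/2}$. Each is at least $\kappa N$ with probability at most $(C\beta^{1/2})^{\kappa N}$. The union over $u$ therefore has probability at most $(T+1)e^{-cN\ell^2}$. Outside it, (\ref{dec}) and (i) give
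\[
M(t)\le n^2N(\beta^{-1/2}+1)+2N\ell^3<nN/\beta\quad\text{for all }t\le T.
\]
It remains to take $T=e^{c'N\ell^2}$ with $c'$ small.
\end{proof}

\section{Infinite networks}

In this section $G=\ZZ^d$, $N=1$, and the traffic is local. The process is defined by the usual graphical construction. We write $Q^x(t)$ for the queue length at the site $x$, and $|x|$ for the Euclidean norm.

\begin{theorem}\label{T3}
Let $d\ge1$ and $0<\lambda<1$, and start the network empty. As $\beta\to0$, the following hold.
\begin{enumerate}
\item[(1)] Let $D\subset\ZZ^d$ be finite and $T=e^{c_0\ell^2}$, where $0<c_0<\frac1{2(d+1)\log2}$. With probability tending to $1$, $Q^x(t)<1/\beta$ for all $x\in D$ and $t\le T$. Moreover, uniformly in $t\le T$, the law of $(Q^x(t))_{x\in D}$ is within $o(1)$ in total variation of that of independent $M/M/1$ queues with load $\lambda$, started empty.
\item[(2)] There is $C=C(d,\lambda)$ such that, with probability tending to $1$,
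\[
Q^x(t)\ge\sqrt t\quad\text{for all }t\ge e^{C\ell^2}\text{ and all }|x|\le t^{1/3}.
\]
\end{enumerate}
\end{theorem}

For (1) we need a version of the excursion argument whose constants do not depend on the volume. For (2) we must show that a congested region survives although its servers diffuse away and are replaced by empty ones.

\subsection{Clusters of swaps}

Influence passes from a site to a neighbor only at rings of clocks of bounded rate. By counting paths, with probability $1-o(1)$ the queues in $D$ up to time $T$ are the same as in the network restricted to the box $B=[-CT,CT]^d$. We work in this finite network.

Attach the exogenous arrival flows to the servers, and let $E_i(s,t)$ count the exogenous arrivals to $i$. Let $Y_i$ be the $M/M/1$ queue driven by $E_i$ and $S_i$. The processes $Y_i$ are independent of each other and of the swaps, and $Q_i\ge Y_i$. We call $Q_i-Y_i$ the \emph{excess} of $i$. A ring of $S_i$ is \emph{spare} if it finds $Y_i=0$.

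Put $q=\ell^3$, $\delta=(1-\lambda)/2$ and $L=3q/\delta$. Outside an event of probability $CT^{d+1}e^{-cq}=o(1)$,
\begin{equation}
E_i(s,t)-S_i(s,t)\le q-\delta(t-s)\quad\text{for all }i\text{ and all }s\le t\le T.\label{good}
\end{equation}
We assume (\ref{good}) from now on. Then $Y_i\le q$. Also, every server has a spare ring in every interval of length $L$, since otherwise $Y_i$ would end at or below $2q-\delta L<0$.

Define the \emph{potential} of server $i$ by
\[
w_i=Q_i-Y_i+\sum_{z}\big(\dist(X_i,z)-1\big)_+,
\]
where $z$ runs over the destinations of its customers. It changes as follows.
\begin{itemize}
\item An exogenous arrival does not change it.
\item A ring lowers the excess of $i$ by $1$ if it is spare and the excess is positive. Otherwise it leaves the excess of $i$ unchanged. If the served customer moves, its term in the sum drops by $1$ and the excess of the receiver grows by $1$. So a ring never increases the total potential.
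\item A swap of $i$ and $j$ increases $w_i+w_j$ by at most $Q_i+Q_j\le w_i+w_j+2q$.
\end{itemize}

We group the servers into \emph{clusters}, each with a \emph{record} consisting of swaps. Initially there are no clusters. When two servers swap, or a customer moves between them, these servers and any clusters containing them merge into one cluster. The records are united, and in the first case the new swap is added. A cluster is dissolved, and its record erased, as soon as its total potential is $0$. Servers outside clusters have potential $0$.

\begin{lemma}\label{Lclus}
Suppose that a cluster exists at a time $s_{k+1}\le T$, and that its record consists of $k$ swaps, made at times $s_1<\dots<s_k$. Then:
\begin{enumerate}
\item[(1)] its potential is at most $2q(2^k-1)$;
\item[(2)] $s_{j+1}-s_j\le4qL2^j$ for $1\le j\le k$;
\item[(3)] its servers and the edges of its recorded swaps lie in a set of graph diameter at most $4k^2$.
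\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound is preserved by merging, as $(2^a-1)+(2^b-1)\le2^{a+b}-1$. A swap turns a potential $W$ into at most $2W+2q$, which preserves it too.

(2) Call \emph{ancestors} the clusters from which the given one arose by merging, including itself. Let $W(s)$ be the total potential of the ancestors existing at time $s$. On $(s_j,s_{j+1})$ it is a non-increasing integer between $1$ and $2q(2^j-1)$. It suffices to show that $W$ drops in each subinterval of length $2L$.

Some server of an ancestor has positive excess at some time in the first half of the subinterval. Suppose not. As $W\ge1$, one of these servers initially holds a customer at distance at least $2$ from its destination. This server has $Q_i=Y_i$, so it is empty at its next spare ring. The customer has therefore moved and created an excess, a contradiction.

A positive excess persists until the next spare ring of its server. This ring comes within time $L$ and lowers $W$.

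(3) Every server of the cluster is within distance $k$ of a recorded edge. This is clear if it took part in a recorded swap, since all its later swaps are recorded. Otherwise it entered by receiving a customer and has stayed in place. Since this customer was last within distance $1$ of its destination before that move, it has kept its cluster alive. So its swaps in that period are recorded, and their number is between $1$ and $k$. After the last of them it made at most $k$ moves, which proves the claim.

It follows by induction that the recorded edges have diameter at most $2k^2$. Indeed, merging gives at most $2a^2+2b^2+a+b+1\le2(a+b)^2$, and a new swap gives at most $2k^2+k+1\le2(k+1)^2$. Including the servers adds at most $2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
Choose $\eta\in(0,1)$ with $(d+1)c_0<(1-\eta^2)/(2\log2)$, and let $k=\lfloor(1-\eta)\ell/\log2\rfloor$. Suppose that some cluster has at least $k$ recorded swaps by time $T$. The first such cluster has fewer than $2k$. By Lemma \ref{Lclus}, its first $k$ swaps lie within distance $16k^2$ of each other and satisfy $s_{j+1}-s_j\le4qL2^j$. The swaps form a Poisson process, so the expected number of such sequences is at most
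\[
CT^{d+1}\beta\prod_{j=1}^{k-1}\big(C\beta k^{2d}qL2^j\big)=T^{d+1}\exp\Big(-\frac{1-\eta^2}{2\log2}\,\ell^2+O(\ell\log\ell)\Big).
\]
This tends to $0$. So with probability $1-o(1)$ all records up to time $T$ have fewer than $k$ swaps. Then $Q_i\le2q2^k<1/\beta$ for all $i$.

Now fix $t\le T$. If a server located in $D$ at time $t$ has $Q_i\ne Y_i$, it belongs to a cluster. By Lemma \ref{Lclus}, a swap then occurred within distance $4k^2$ of $D$ during the last $4qL2^k$ units of time. This has probability at most $C\ell^C\beta^\eta=o(1)$.
\end{proof}

\subsection{Growth of a droplet}

Here and in the last two parts of the Appendix, time is measured in units of $\mu=1/\beta$. Swaps then have rate $1$, services rate $\mu$, and arrivals rate $\lambda\mu$. The \emph{height} of server $i$ is $Q_i/\mu$. All estimates are uniform in $\mu\ge1$.

\begin{proposition}\label{Pdrop}
There are a cube $\Lambda$ and constants $A,t_0$ with the following property. Suppose that at time $t_0$ all servers in $\Lambda$ have height at least $A$. Then there is a stopping time $F$ with
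\[
\PP(F=\infty)\ge1/2,\qquad\PP(t<F<\infty)\le Ct^{-1/8},
\]
such that on $\{F=\infty\}$, at all times $t\ge3t_0$, all servers in $\{|x|\le\sqrt t/2\}$ have height at least $\sqrt t$.
\end{proposition}

We will show that most servers in the ball of radius $\sqrt t$ have long queues at time $t$. This rests on two lemmas. The first says that a server well inside such a ball gains height at rate $\lambda/2$. Elsewhere it may lose height at rate $1$. The second says that, however small $\lambda$ is, almost every server in the ball has a recent stretch of its past with a positive balance. This holds even at the boundary, because the stretch can be chosen among many time scales.

Put $a=1/(4d+8)$. Starting from a large $t_0$, define
\[
\Delta_j=t_j^{1-a},\qquad t_{j+1}=t_j+\Delta_j,\qquad R_j=t_j^{1/2-a/4},
\]
so that $\sqrt{\Delta_j}\ll R_j\ll\sqrt{t_j}$. We call $[t_j,t_{j+1}]$ the $j$-th \emph{block}. Partition $\ZZ^d$ into cubes of side $\lceil\sqrt{\Delta_j}\rceil$. Those that meet $\{|x|\le\sqrt{t_j}\}$ are the \emph{$j$-cells}. A server is \emph{short} at time $t_j$ if its height is less than $2\Delta_j$. The time $t_j$ is \emph{good} if in each $j$-cell the fraction of short servers is at most $\varepsilon$, a new constant fixed by the next lemma.

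\begin{lemma}\label{Lgain}
For $\varepsilon>0$ small enough and $t_0$ large enough, the following holds. If $t_j$ is good and $|X_i(t_j)|\le\sqrt{t_j}-R_j$, then, given the past at time $t_j$, with probability at least $1-\exp(-t_j^c)$,
\begin{equation}
(A_i-S_i)(t_j,t_{j+1})\ge\lambda\mu\Delta_j/2.\label{gain}
\end{equation}
\end{lemma}

For $0<\kappa<1$, let $\chi_\kappa(y)=\min\{1,(1-\kappa-|y|)_+/\kappa\}$. For a path $\omega:[1/2,1]\to\mathbb{R}^d$, put
\[
H_\kappa(\omega)=\max_{1/2\le u\le1}\int_u^1\Big[\Big(1+\frac\lambda2\Big)\chi_\kappa\Big(\frac{\omega(s)}{\sqrt s}\Big)-1\Big]ds.
\]
Server $i$ is \emph{fed} at time $t$ if the path $\omega(s)=X_i(st)/\sqrt t$ satisfies $H_\kappa(\omega)\ge\kappa$. This property depends only on the swaps.

\begin{lemma}\label{Lfed}
For every $\varepsilon>0$ there is $\kappa>0$ such that, for $t_0$ large and $t_j\ge2t_0$, the following holds for each $j$-cell. With probability at least $1-Ct_j^{-1/4}$, all but a fraction $\varepsilon$ of the servers in the cell at time $t_j$ are fed.
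\end{lemma}

Both lemmas are proved in the Appendix.\medskip

\begin{proof}[Proof of Proposition \ref{Pdrop}]
Fix $\varepsilon$ by Lemma \ref{Lgain}, and then $\kappa$ by Lemma \ref{Lfed}. Consider the following bad events.
\begin{enumerate}
\item[(a)] Some $t_j<2t_0$ is not good.
\item[(b$_j$)] The time $t_j$ is good, but (\ref{gain}) fails for some server with $|X_i(t_j)|\le\sqrt{t_j}-R_j$.
\item[(c$_j$)] We have $t_j\ge2t_0$, and in some $j$-cell more than a fraction $\varepsilon$ of the servers are not fed at time $t_j$.
\item[(d$_j$)] We have $t_j\ge2t_0$, and some server visiting $\{|x|\le2\sqrt{t_j}\}$ during block $j$ does one of the following in some block $k$ contained in $[t_j/2,t_{j+1}]$: it has more than $(1+t_j^{-1/4})\mu\Delta_k$ rings, or it gets farther than $R_k$ from $X_i(t_k)$.
\end{enumerate}
The event (a) is observed at time $2t_0$, and the others at time $t_{j+1}$. Let $F$ be the first time at which a bad event is observed.

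By Lemma \ref{Lgain} and the tail bounds for Poisson variables and random walks, (b$_j$) and (d$_j$) have probability at most $C\exp(-t_j^c)$. There are at most $Ct_j^{ad/2}$ cells, so (c$_j$) has probability at most $Ct_j^{ad/2-1/4}$. An interval $[t,2t]$ contains at most $Ct^a$ of the times $t_j$, and $a+ad/2=1/8$. So the probabilities of these events, summed over $t_j\ge t$, total at most $Ct^{-1/8}$. Take $t_0$ so large that the full sum is at most $1/4$.

Let $A=10t_0$. Choose $\Lambda$ so large that, with probability at least $7/8$, all servers visiting $\{|x|\le3\sqrt{t_0}\}$ during $[t_0,2t_0]$ start in $\Lambda$. For large $t_0$, with probability at least $7/8$, no server found in a $j$-cell at a time $t_j<2t_0$ has had more than $2\mu t_0$ rings. On these two events (a) does not occur. This proves both bounds on $F$.

Assume now that $F=\infty$. We show by induction that every $t_j$ is good. Let $t_j\ge2t_0$, and let $i$ be a fed server in a $j$-cell. We claim that for each block $k$ contained in $[t_j/2,t_j]$,
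\begin{equation}
\frac{(A_i-S_i)(t_k,t_{k+1})}\mu\ge\int_{t_k}^{t_{k+1}}\Big[\Big(1+\frac\lambda2\Big)\chi_\kappa\Big(\frac{X_i(s)}{\sqrt s}\Big)-1\Big]ds-t_j^{-1/4}\Delta_k.\label{blk}
\end{equation}
If $\chi_\kappa$ vanishes along the path throughout the block, this is the bound on the number of rings. Otherwise $|X_i(s)|\le(1-\kappa)\sqrt s$ at some time $s$ in the block. The displacement bound then gives $|X_i(t_k)|\le\sqrt{t_k}-R_k$, as $t_0$ is large. Since $t_k$ is good, (\ref{gain}) holds and implies (\ref{blk}).

Let $u$ attain the maximum in $H_\kappa$. Sum (\ref{blk}) over the blocks contained in $[ut_j,t_j]$. By (\ref{bal}), the height of $i$ at time $t_j$ is at least
\[
\kappa t_j-t_j^{3/4}-\Delta_j\ge2\Delta_j.
\]
So fed servers in $j$-cells are not short, and $t_j$ is good.

Finally, let $|X_i(t)|\le\sqrt t/2$ at a time $t\ge3t_0$ in block $j$. By the displacement bound, (\ref{gain}) applies to $i$ in each of the preceding $\lceil8/\lambda\rceil$ blocks. Its height at time $t_j$ is therefore at least $3\Delta_j$. At time $t$ it is still at least $\Delta_j\ge\sqrt t$.
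\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
We return to the original time unit. Enlarge the cube $\Lambda$ of Proposition \ref{Pdrop} so that (\ref{gam}) holds. An attempt fails at the time $t_\beta$ of Lemma \ref{Lcasc} unless all queues in $\Lambda$ are then at least $A/\beta$. If they are, we apply Proposition \ref{Pdrop} with the clock shifted, and use its failure time.

Lemma \ref{Latt} applies with $p=e^{-C\ell^2}$. So with probability $1-o(1)$, a droplet that never fails is created at some time $u\le e^{C'\ell^2}$. A time $t\ge2u$ corresponds to a time at least $\beta t/2$ in Proposition \ref{Pdrop}. For $t\ge e^{C\ell^2}$ with $C>C'$, we get
\[
Q^x(t)\ge\beta^{-1}\sqrt{\beta t/2}\ge\sqrt t\quad\text{for }|x|\le\tfrac12\sqrt{\beta t/2}.
\]
This radius exceeds $t^{1/3}$.
\end{proof}

\section{Conclusions}\label{S4}

We end by comparing these results with the mean-field limit and with other metastable systems.

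\subsection{Relationship with the mean-field limit}

The convergence theorem of \cite{BRS} compares $G^N$ with its limit on bounded time intervals only. Theorem \ref{T2} gives the time scale on which the network actually collapses. For a fixed small $\beta$ it is exponential in $N$, and the barrier per replica is of order $\ell^2$.

The critical length $1/\beta$ is visible in the limit. On $\ZZ$, the equilibria found in \cite{BRSV} have idle probability $y$ solving
\[
1-y=\lambda\Big(1+\frac{2\beta^2}{y(3\beta+y)}\Big).
\]
As $\beta\to0$, one solution tends to $1-\lambda$. It corresponds to the phase in Theorem \ref{T3}(1). The other is asymptotic to $x\beta$, where $x(x+3)=2\lambda/(1-\lambda)$, so its queues have length of order $1/\beta$. The height of the barrier is much smaller than the cost of producing such queues by fluctuations of arrivals and services.

The lower bounds in Theorems \ref{T2} and \ref{T3} do not use the order of service. They hold for every work-conserving discipline. The FIFO rule enters the upper bounds, where it makes the output of a long queue independent of the recent swaps.

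\subsection{Relationship with other metastable systems}

Theorem \ref{T3} is the counterpart of Schonmann's theorem \cite{S}, which finds the order of the logarithm of the relaxation time of the Ising model in a small field. The factor $1/(d+1)$ comes from the same count of space-time volume as there. The counterpart of the sharp result of Schonmann and Shlosman \cite{SS} would be the existence of a limiting constant. We expect this constant to be determined by the largest growth factor per swap that a controlled network can sustain. This remains open.

The law $\exp(\Theta(\log^2))$ is known for the relaxation time of the East model, from the work of Aldous and Diaconis \cite{AD} and of Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT}. That model is reversible, and its proofs use spectral methods.

Growth of queues through cycles of geometrically increasing length is familiar from unstable multiclass networks \cite{RS}. Here the motionless network is stable, and each cycle is paid for with unlikely swaps. Random switching can also destabilize stable linear systems, but sufficiently slow switching does not \cite{LMR}. A queue differs in that its draining time grows with its length. Every swap rate is therefore fast for long enough queues.

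\section{Appendix}

\subsection{Proof of Lemma \ref{Lstat}}

For $\beta=0$ we have a multiclass FIFO network whose classes are the pairs (position, destination). It is of Kelly type, meaning that the mean service time depends only on the station. We use two known facts.
\begin{itemize}
\item \emph{Fluid limits} (Dai \cite{D}; see \cite[Chapter 4]{B2}). Take a sequence of trajectories with at most $m$ initial customers, $m\to\infty$, and divide time and queue lengths by $m$. Suppose that the rescaled arrival, service and routing counts converge to their means, uniformly on bounded sets. Then a subsequence converges to a solution of the FIFO fluid equations. The argument is pathwise.
\item \emph{Stability} (Bramson \cite{B1}; see \cite[Chapter 5]{B2}). In a FIFO fluid model of Kelly type with positive nominal class rates and all $\rho_v<1$, there is a time after which every solution with initial mass at most $1$ is zero.
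\end{itemize}

Classes of nominal rate zero cause no difficulty. The fluid mass at time $t$ is at most $1+\bar\lambda t$. So fluid present at a station at time $t$ has left it by time $t+1+\bar\lambda t$. Routes have bounded length, so all the initial fluid leaves in bounded time. After that only classes of positive rate are present. Hence there is $t'$ such that every fluid solution with initial mass at most $1$ vanishes at time $t'$.

There are $\eta>0$ and $m_0$ with the following property for all $m\ge m_0$. If $M(0)\le m$, and the arrival, service and routing counts are within $\eta m$ of their means for all arguments up to $m/\eta$, then $M(t'm)\le m/2$. Otherwise, letting $\eta\to0$ and $m\to\infty$ would give a fluid solution with mass at least $1/2$ at time $t'$.

By Chernoff bounds, the condition on the counts fails with probability at most $Ce^{-cm}$. After enlarging $C$, we get $\PP(M(t'm)>m/2)\le Ce^{-cm}$ for all $m\ge1$. Apply this with $m,m/2,m/4,\dots$ as long as these numbers exceed $q$. The lemma follows with $t_*=2t'$.

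\subsection{Proof of Lemma \ref{Lgain}}

Let $P_r(z,z')$ be the transition probability of the ordered pair of positions of two servers. It is symmetric and translation invariant. For $r\ge1$ and unit vectors $e,e'\in\ZZ^d$,
\begin{gather}
P_r(z,z')\le Cr^{-d}e^{-c|z-z'|/\sqrt r},\label{H1}\\
\sum_z\big|P_r((0,e),z)-P_r((0,e'),z)\big|\to0\quad\text{as }r\to\infty.\label{H2}
\end{gather}
Indeed, the pair is a random walk on a graph of bounded degree that is roughly isometric to $\ZZ^{2d}$. Such a graph satisfies volume doubling and the Poincar\'e inequality \cite{CS}. Delmotte's theorem \cite{De} then gives (\ref{H1}), for which see also \cite{La}. It also gives a H\"older estimate, by which each term in (\ref{H2}) is at most $Cr^{-d-c}$. Use this estimate for $|z|\le\sqrt r\log^2r$, and (\ref{H1}) for the other terms, to obtain (\ref{H2}).

We also use Liggett's inequality \cite[Proposition VIII.1.7]{L}. If $\zeta_r$ is the set of positions at time $r$ of a given set of servers with given initial positions, then for distinct sites $y_1,\dots,y_k$,
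\begin{equation}
\PP(y_1,\dots,y_k\in\zeta_r)\le\prod_l\PP(y_l\in\zeta_r).\label{H3}
\end{equation}

Write $t,\Delta,R$ for $t_j,\Delta_j,R_j$. Condition on the past at $t_j$, and make it the origin of time. Let $\zeta_r$ be the set of positions at time $r$ of the servers that are short at time $0$. Call the other servers long. Put $\alpha=\lambda/20$, and divide the block into $\lceil\sqrt\Delta\rceil$ windows of equal length $\sigma$. Below, $o(1)$ refers to $t\to\infty$.

For a long server $k\ne i$, list the destinations in its initial queue, and extend the list arbitrarily to an infinite one. Let $D_k(r)$ be entry number $1+S_k(0,r)$. Let $\tilde A$ count the exogenous arrivals to $i$, together with the rings of long servers at which the listed customer is routed to $i$. Then $A_i\ge\tilde A$, unless a long server that is adjacent to $i$ at some time in the block has more than $2\mu\Delta$ rings. This has probability at most $C\Delta e^{-c\Delta}$, since rings and swaps are independent.

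\emph{One window.} Condition on the past at the start $s$ of a window. Let $x=X_i(s)$ and $x_k=X_k(s)$. The expected rate of $\tilde A$ at time $s+r$ is $\mu(\lambda+I(r))$, where
\[
I(r)=\sum_{k\ne i\text{ long}}\ \sum_{y,e}P_r\big((x_k,x),(y,y+e)\big)\,\EE\,\pi\big(y,y+e;D_k(s+r)\big).
\]
Let $\alpha\sigma\le r\le\sigma$. In the argument of $P_r$, replace $e$ by a fixed unit vector $e_1$. By symmetry, translation invariance and (\ref{H2}), this changes $I(r)$ by $o(1)$. We can now sum over $e$ using (\ref{pi}). Exactly one server is at $X_i-e_1$, so
\[
\sum_{k\ne i}\sum_yP_r\big((x_k,x),(y,y+e_1)\big)=1.
\]
Two kinds of terms must be removed from this sum. For each $k$, only $2d+1$ sites $y$ are within distance $1$ of $D_k(s+r)$. By (\ref{H1}), these terms total at most
\[
C\sum_kr^{-d}e^{-c|x_k-x|/\sqrt r}\le Cr^{-d/2}.
\]
Again by (\ref{H1}), the short servers contribute at most $C\Phi_s(x)$, where, for a suitable $c_1>0$,
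\[
\Phi_s(x)=\sigma^{-d/2}\sum_{y\in\zeta_s}e^{-c_1|y-x|/\sqrt\sigma}.
\]
So the increment of $(\tilde A-S_i)/(\mu\sigma)$ over the window has conditional mean at least
\begin{equation}
\lambda-\alpha-C\Phi_s(X_i(s))-o(1).\label{win}
\end{equation}
This mean is also at least $-1$.

\emph{The density of short servers.} Let $\alpha\Delta\le s\le\Delta$. A single server goes from $z$ to $y$ in time $s$ with probability at most $C\Delta^{-d/2}e^{-c|z-y|/\sqrt\Delta}$. Summing over cells and using that $t_j$ is good, we get $\PP(y\in\zeta_s)\le C\varepsilon+o(1)$ for $|y|\le\sqrt t-R/4$. So for large $t$,
\[
\EE\Phi_s(x)\le C_2\varepsilon\quad\text{for }|x|\le\sqrt t-R/2,
\]
with $C_2$ independent of $\varepsilon$. Expanding the exponential as a product over sites and using (\ref{H3}),
\[
\EE\exp\big(\sigma^{d/2}\Phi_s(x)\big)\le\exp\big(2\sigma^{d/2}\,\EE\Phi_s(x)\big).
\]
Hence $\PP(\Phi_s(x)>3C_2\varepsilon)\le\exp(-C_2\varepsilon\sigma^{d/2})$. Take a union bound over these sites $x$ and over the starts of windows $s\ge\alpha\Delta$. Also, $i$ stays within $R/2$ of its initial position, except with probability $\exp(-t^c)$.

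Choose $\varepsilon$ small. Outside an event of probability $\exp(-t^c)$, the quantity (\ref{win}) is then at least $0.8\lambda$ for all windows starting after $\alpha\Delta$. The average of the conditional means over all windows is at least $0.8\lambda(1-\alpha)-\alpha-o(1)\ge0.7\lambda$.

The normalized increments have uniformly bounded conditional exponential moments, because all rates are at most $C\mu$ and $\mu\sigma\ge1$. By the martingale Chernoff bound, their average falls more than $0.2\lambda$ below the average of their conditional means with probability at most $e^{-c\sqrt\Delta}$. This proves (\ref{gain}).

\subsection{Proof of Lemma \ref{Lfed}}

Run backwards from time $t=t_j$, the swaps have the same law. So the rescaled path of a server located near $y\sqrt t$ at time $t$ converges in law to $\omega_y(s)=y+B(1-s)$. Here $B$ is a Brownian motion with variance $2$ per coordinate and unit of time.

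Define $H_0$ like $H_\kappa$, with the indicator of the open unit ball in place of $\chi_\kappa$. We claim that $H_0(\omega_y)>0$ almost surely for each $|y|\le1$. This is clear if $|y|<1$. Let $|y|=1$. By Brownian scaling, the fraction of $s\in[1-h,1]$ with $|\omega_y(s)|<\sqrt s$ converges in law, as $h\to0$, to the arcsine law. That law gives positive mass to the values above $1/(1+\lambda/2)$. So with positive probability the fraction exceeds this value for arbitrarily small $h$. By Blumenthal's zero-one law this probability is $1$, and the claim follows.

Put $f_\kappa=\min\{1,(H_\kappa/\kappa-1)_+\}$. This functional is Lipschitz in the uniform norm and vanishes on the paths of servers that are not fed. As $\kappa\downarrow0$ it increases to $\mathbb{I}_{\{H_0>0\}}$. The functions $y\mapsto\EE f_\kappa(\omega_y)$ are continuous. By Dini's theorem, we can fix $\kappa$ so that $\EE f_\kappa(\omega_y)\ge1-\varepsilon/4$ for all $|y|\le1$.

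Let $f^x$ be the value of $f_\kappa$ on the rescaled path of the server located at $x$ at time $t$. By Donsker's theorem and the Lipschitz property, $\EE f^x\ge1-\varepsilon/2$ for all $x$ in $j$-cells, once $t$ is large.

It remains to bound covariances. Let $X,X'$ be the backward paths from $x\ne x'$. Define $X''$ to start at $x'$ and have the same jumps as $X'$, with one exception. While $X$ and $X'$ are adjacent, its jump in the direction $X-X'$ is governed by an extra independent clock. The jumps of $X$ and $X''$ in the various directions have constant rates and never coincide. So $X$ and $X''$ are independent random walks.

The difference $X'-X''$ is a martingale that jumps only while $X$ and $X'$ are adjacent. By (\ref{H1}), they are adjacent at time $r\ge1$ with probability at most $Cr^{-1/2}$. Doob's inequality gives
\[
\EE\sup_{r\le t/2}|X'(r)-X''(r)|^2\le C\sqrt t.
\]
After rescaling by $\sqrt t$, the Lipschitz property yields $|\mathrm{Cov}(f^x,f^{x'})|\le Ct^{-1/4}$. A cell has more than $t^{1/4}$ sites, so the average of $f^x$ over a cell has variance at most $Ct^{-1/4}$. By Chebyshev's inequality, this average is at least $1-\varepsilon$ with probability at least $1-Ct^{-1/4}$. This proves the lemma.

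\end{document}
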